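\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}

\title[Nucleation and growth at all growth rates]{Two-dimensional nucleation and growth at all growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the nucleation and growth model, a site of $\Z^2$ is infected at rate $1/n$, $k/n$ or $1$ according as it has no, one or several infected neighbours. Bollob\'as, Griffiths, Morris, Rolla and Smith found the asymptotics of the infection time $\tau$ of the origin in two ranges of $k$, and its order in a third. We find the asymptotics for every $k$: we locate a sharp threshold whenever $k=o(n)$, and obtain a non-degenerate limit law when $k=\Theta(n)$. In the window $k=\Theta(\log n)$, where the model departs from bootstrap percolation, the threshold is given by a time-dependent variational problem. The same method determines $\tau$ up to an additive error $o(n/k)$ for all $\log n\ll k\ll\sqrt{n/\log n}$.
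\end{abstract}

\maketitle

\section{Introduction}

A metastable medium changes phase through the appearance, growth and coalescence of droplets. Dehghanpour and Schonmann~\cite{DS} isolated this mechanism in the following model. Let $1\le k\le n$, and start with every site of $\Z^2$ healthy. A site is infected, irreversibly, at rate $1/n$, $k/n$ or $1$ according as the number of its infected neighbours is zero, one or larger. The \emph{relaxation time} $\tau$ is the infection time of the origin.

Dehghanpour and Schonmann found $\tau$ up to a factor $n^{o(1)}$, and Cerf and Manzo~\cite{CM} did the same for more general rates in all dimensions. Bollob\'as, Griffiths, Morris, Rolla and Smith~\cite[Theorem~1.1]{BGMRS} then showed that, with high probability as $n\to\infty$,
\begin{equation}\label{eq:old}
\tau=\begin{cases}
\big(\frac{\pi^2}{18}+o(1)\big)\frac n{\log n}&\text{if }k\ll\log n,\\[3pt]
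\big(\frac14+o(1)\big)\frac nk\log\frac k{\log n}&\text{if }\log n\ll k\ll\sqrt n(\log n)^2,\\[3pt]
\Theta\big(\frac{n^2}{k\log(n/k)}\big)^{1/3}&\text{if }\sqrt n(\log n)^2\ll k\ll n.
\end{cases}
\end{equation}
Here $\pi^2/18$ is Holroyd's constant for bootstrap percolation~\cite{Hol}. They asked whether the threshold is sharp in the third range~\cite[Problem~9.2]{BGMRS}. Their theorem also omits the three windows in which $k$ has order $\log n$, $\sqrt n(\log n)^2$ or $n$. The first of these is the most delicate, since there one-neighbour growth and coalescence both contribute at leading order to the cost of a critical droplet.

Our main theorem covers every $k$. It also adds a second term to the middle line of~\eqref{eq:old} in all but a polylogarithmic part of its range. The positive, finite constants $\Lambda(\kappa)$, $\mu$ and $\lambda$ are defined explicitly in Section~\ref{sec:constants}.

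\begin{theorem}\label{thm:main}
Let $n\to\infty$. In parts $(a)$--$(c)$ the conclusions hold with high probability.
\begin{enumerate}
\item[$(a)$] If $k/\log n\to\kappa\in[0,\infty)$, then
\[\tau=\big(\Lambda(\kappa)+o(1)\big)\frac n{\log n}.\]
\item[$(b)$] If $\log n\ll k\ll\sqrt{n/\log n}$, then
\[\tau=\frac n{4k}\left(\log\frac{\mu k}{\log(n^2/k^3)}+o(1)\right).\]
\item[$(c)$] If $\log n\ll k\ll n$, then
\[\tau=\big(1+o(1)\big)\left(\frac n{4k}\log\frac k{\log n}+\Big(\frac{\lambda n^2}{4k\log(n/k)}\Big)^{1/3}\right).\]
\item[$(d)$] If $k/n\to\kappa\in(0,1]$, then $\tau/n^{1/3}$ converges in distribution to a non-degenerate limit, which is identified in Section~\ref{sec:fpp}.
\end{enumerate}
\end{theorem}

By passing to subsequences, it follows that $\tau$ has a sharp threshold if and only if $k=o(n)$. A diagonal argument shows that $\Lambda$ is continuous, with $\Lambda(\kappa)=(\log(\mu\kappa/2)+o(1))/(4\kappa)$ as $\kappa\to\infty$. The case $\kappa=0$ of $(a)$ and the case $k\ll\sqrt n(\log n)^2$ of $(c)$ are quoted from~\eqref{eq:old}; we prove all the rest.

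Section~\ref{sec:outline} defines the constants and sketches the argument. Sections~\ref{sec:sea} and~\ref{sec:tv} contain the growth estimates, Section~\ref{sec:upper} the upper bounds, and Sections~\ref{sec:lower} and~\ref{sec:lowertv} the lower bounds. We prove $(d)$ in Section~\ref{sec:fpp}, and end with two problems.

\section{Outline of the proof}\label{sec:outline}

\subsection{Growth in a sea of droplets}\label{sec:constants}

Measure time in units of $n/k$, and suppose that two-neighbour infections take no time. A lone nucleus then becomes a \emph{free droplet}: a rectangle, initially a single site, each of whose sides advances by one step at a rate equal to its number of sites. Let $W_t$ be its number of columns at age $t$. Then $e^{-2t}W_t$ converges in law to $\Gamma/2$, where $\Gamma$ has density $xe^{-x}$.

Consider a rectangle of order $\log n$ times as wide as the free droplets around it. When one of its sides advances it may touch one of them, and so set off an avalanche. Its width is therefore roughly a compound Poisson process, whose law depends on the time $u$ and on its rescaled height $y$. The function $h$ below is the corresponding logarithmic moment generating function. We need it in a \emph{discrete case}, for part $(a)$, and in a \emph{continuous case}, for part $(b)$. In these cases put, respectively,
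\begin{align*}
M_u(w)&=\int_0^u\E\min\{W_t+1,\lfloor w\rfloor\}\,dt\quad(u\ge0),&\chi(\theta)&=e^\theta-1;\\
M_u(w)&=\int_{-\infty}^u\E\min\{e^{2t}\Gamma/2,w\}\,dt\quad(u\in\R),&\chi(\theta)&=\theta.
\end{align*}
Define
\begin{equation}\label{eq:Fh}
F(u,y,\theta)=\int_0^\infty e^{\theta w}\,d\big(1-e^{-yM_u(w)}\big),\qquad h(u,y,\theta)=\frac{2y\chi(\theta)}{1-F(u,y,\theta)},
\end{equation}
with $h=\infty$ when $F\ge1$, and let $L(u,y,\beta)=\sup_{\theta\ge0}\big(\theta\beta-h(u,y,\theta)\big)$.

\begin{defn}\label{def:I}
A \emph{route} is a pair $(x(u),y(u))$ of non-negative, non-decreasing, continuous and piecewise linear functions on a compact interval. Its \emph{action} is
\[\int\big(L(u,y,\dot x)+L(u,x,\dot y)\big)\,du.\]
In the discrete case a route is \emph{admissible} if it starts at $(u,x,y)=(0,0,0)$, and its \emph{cost} is its action. In the continuous case it is admissible if it starts at a point $(u_0,x_0,x_0)$ with $x_0>0$, and its cost is its action plus $2x_0e^{-2u_0}$.

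Let $I_B(s)$ be the infimum of the costs of admissible routes which end with $u\le s$ and $x+y\ge B$, and let $I(s)=\sup_BI_B(s)$.
\end{defn}

We set $\Lambda(0)=\pi^2/18$ and, for $\kappa>0$,
\begin{align*}
\Lambda(\kappa)&=\kappa^{-1}\inf\{s>0:\kappa I(s)\le2\}&&\text{in the discrete case},\\
\mu&=I(0)&&\text{in the continuous case}.
\end{align*}
Finally,
\begin{equation}\label{eq:g}
\lambda=\int_0^\infty g(y)\,dy,\quad\text{where $g=g(y)>0$ solves}\quad g\int_0^1e^{-gw+yw^2/2}\,dw=1.
\end{equation}

\subsection{Basic tools}

Write $\eps=k/n$. Give each site three Poisson clocks: a \emph{nucleation} clock of rate $1/n$, a \emph{slow} clock of rate $\eps$ and a \emph{fast} clock of rate $1-\eps$. A ring infects the site if it has at least zero, one or two infected neighbours respectively. Each ring of a nucleation clock is a \emph{nucleus}. This gives the model with parameters $(n+1,k+1)$, run faster by a factor $1+1/n$. As $k\to\infty$ in all our proofs, it suffices to prove Theorem~\ref{thm:main} for this process.

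The construction is monotone in the clocks and in the initial state. To \emph{restrict} the process to a region is to keep all other sites healthy. The \emph{growth process} is the one without nucleations, studied by Kesten and Schonmann~\cite{KS}. We put $S(m)=[-m,m]^2\cap\Z^2$ and write $\phi$ for semi-perimeter. The \emph{hull} of a set is the smallest axis-parallel rectangle containing it. Distances are in $\ell_\infty$, except in Section~\ref{sec:fpp}, and we omit immaterial rounding.

\begin{lemma}\label{lem:speed}
If $m\ge25t$ then, outside an event of probability at most $2^{-m}$ determined by the slow and fast clocks, the state of the origin up to time $t$ does not depend on the states of the sites outside $S(m)$.
\end{lemma}

\begin{proof}
Tracing a disagreement backwards gives a self-avoiding path of $m$ sites with slow or fast rings at decreasing times. The probability of this is at most $(4t)^m/m!$.
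\end{proof}

\begin{lemma}\label{lem:corner}
If the sites bordering two adjacent sides of an $a\times a$ square are infected, then the square is filled in expected time $O(a)$.
\end{lemma}

\begin{proof}
The time is dominated by the maximum, over at most $4^a$ oriented paths, of a sum of $2a-1$ independent exponential variables of mean $1$. It therefore exceeds $t$ with probability at most $16^ae^{-t/2}$.
\end{proof}

\begin{lemma}\label{lem:crowd}
Consider a Poisson process of intensity at most $\rho$ per site, or per unit area, in a square of side $m$. If $1\le d\le m$ and $1\le z\le1/(16\rho d^2)$, then the probability that $j$ or more of its points have another point within distance $d$ is at most
$4z^{-j/4}\exp\big(O\big((z\rho dm)^2\big)\big)$.
\end{lemma}

\begin{proof}
There are four tilings by squares of side $4d$ such that any two points within distance $d$ share a tile in one of them. The number $\xi$ of points in a tile satisfies $\E z^{\xi\mathbf 1\{\xi\ge2\}}\le1+(z\E\xi)^2$. Apply Markov's inequality in each tiling.
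\end{proof}

We use Harris's inequality for increasing events of a Poisson process $\Pi$, and the Mecke formula (see~\cite{LP}): if $\Pi$ has intensity $\pi$, then
\begin{equation}\label{eq:mecke}
\E\sum_{\Sigma\subset\Pi,\,|\Sigma|=j}f(\Sigma,\Pi\setminus\Sigma)=\frac1{j!}\int\E f(\Sigma,\Pi)\,d\pi^j(\Sigma).
\end{equation}
We use Cram\'er's theorem in the form that needs no moment condition (see~\cite{CP}): for independent copies $\zeta_i$ of $\zeta$,
\begin{equation}\label{eq:cramer}
j^{-1}\log\P(\zeta_1+\dots+\zeta_j\ge\beta j)\to-\sup_{\theta\ge0}\big(\theta\beta-\log\E e^{\theta\zeta}\big).
\end{equation}
Lastly, let $\mathcal C_m$ be the length of the longest increasing chain in a homogeneous Poisson process of mean $m$ in a rectangle. By~\cite{LS,VK} and~\cite{Sep}, for each $\delta>0$,
\begin{equation}\label{eq:ulam}
\mathcal C_m/\sqrt m\to2\ \text{ in probability},\qquad\P\big(\mathcal C_m\ge(2+\delta)\sqrt m\big)\le e^{-\Omega(\sqrt m)}.
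\end{equation}

\subsection{A sketch of the proof of Theorem~\ref{thm:main}}

As in~\cite{AL,BGMRS,Hol}, when $k\ll n$ the origin is infected soon after a critical droplet first appears within its reach. The task is to estimate the probability of such a droplet.

\smallskip\noindent\textbf{Regimes $(a)$ and $(b)$.} For the upper bound on $\tau$ we make one rectangle follow a nearly optimal route. For the lower bound we replace the hierarchies of~\cite{BGMRS,Hol} by an exploration. In a region of critical size all but very few nuclei are isolated and have small free droplets. We call the exceptions \emph{seeds}, and take a union bound over their positions. We then reveal the other droplets column by column around the rectangles that contain seeds, and control the total width and height of these rectangles by an explicit supermartingale. Adding up the dimensions of several rectangles is an idea of Holroyd~\cite{Hol}; see~\cite{HT} for a strong form of the principle that one growing rectangle dominates in bootstrap percolation.

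\smallskip\noindent\textbf{Regime $(c)$.} After a delay, each nucleus grows as a square at speed $\sqrt{2\eps}$. Growth at constant speed commutes with taking hulls, so the problem reduces to the coalescence of motionless squares. The same exploration applies to these.

\smallskip\noindent\textbf{Regime $(d)$.} Only boundedly many nuclei matter, and the rescaled infection times converge to the solution of a Hamilton--Jacobi equation with Poisson data.

\section{The sea of droplets}\label{sec:sea}

In the discrete and continuous cases time is measured in units of $n/k$, except that $\tau$ keeps its original meaning. Let $\sigma=0$ in the discrete case, and let $\sigma=\sigma(n)\to\infty$ in the continuous case. \emph{Epoch $u$} means time $\sigma+u$, and epochs are always bounded. Put
\[\ell=e^{2\sigma},\qquad N=k/\ell^2,\qquad K=\sqrt{\log N},\qquad b(t)=\lceil e^{2t}/N^3\rceil,\]
and assume that $N=\Theta(\log n)$. Typical droplets have size of order $\ell$, and critical droplets have size of order $\ell N$. A probability is \emph{negligible} if it is $O(e^{-DN})$ for every $D$.

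\subsection{Free droplets}

Let $Z_t$ be the number of rows plus the number of columns of a free droplet of age $t$.

\begin{lemma}\label{lem:yule}
\begin{enumerate}
\item[$(i)$] $Z_t$ is a sum of two independent geometric variables of mean $e^{2t}$. In particular $\E e^{\alpha Z_t}\le(1-\alpha e^{2t})^{-2}$ for $0\le\alpha<e^{-2t}$.
\item[$(ii)$] The sequence of rectangles visited is independent of $(Z_t)$, and after $j$ jumps each side has advanced by $(1/4+o(1))j$ with high probability. Hence $e^{-2t}W_t\to\Gamma/2$ in law.
\item[$(iii)$] For $0<\theta<2$ there is $C$ such that $\E\exp(\theta e^{-2t}W_{t-t'})\le1+Ce^{-2t'}$ for all large $t$ and all $0\le t'\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The total jump rate is $2Z_t$, whatever the shape, so $Z$ is a Yule process of rate $2$. This gives $(i)$ and the independence. The difference between the two dimensions drifts towards zero, so its modulus is dominated by that of a simple random walk. Opposite sides are equally likely to move, and $(ii)$ follows. So does the bound $\P(W_t\ge(1/2+\delta)Z_t\mid Z_t)\le2e^{-cZ_t}$, with $c=c(\delta)>0$. For $t'\ge1$, part $(iii)$ follows from $(i)$. For $t'<1$, use $(i)$ and the inequality $\E e^{\alpha W}\le2+\E e^{(1/2+\delta)\alpha Z}$, valid for $\alpha\le c$.
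\end{proof}

A \emph{box} is a closed rectangle in $\R^2$ with integer corners. The box of a rectangle $R$ of sites, with \emph{margin} $b$, is the convex hull of $R+S(b)$. Its width is the number of columns of $R$ plus $2b-1$.

A nucleus is \emph{old} if it is born before time $4\log N$. An old nucleus is \emph{crowded} if there is another within distance $3K^2\ell$. We \emph{stop} a free droplet just before $Z_t$ would exceed $K\ell/2$. The \emph{sea} is the Poisson process of growing boxes obtained by attaching an independent stopped free droplet to every old nucleus. Its margin may be anything from $1$ to $b(\sigma+O(1))$, so its boxes have sides at most $K\ell$. In the discrete case all the relevant nuclei are old, and the margin is $1$.

The stopped free droplets of the uncrowded nuclei can all be driven by the true slow clocks, since they use disjoint sets of sites.

\begin{lemma}\label{lem:few}
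Outside an event of negligible probability, a square of side $O(\ell N)$ contains at most $N/K^{3/2}$ crowded nuclei, and at most $N/\sqrt K$ nuclei whose droplets in the sea are stopped by a given epoch.
\end{lemma}

\begin{proof}
For the first claim use Lemma~\ref{lem:crowd} with $\rho=4\log N/(\ell^2N)$ and $z=N^{1/4}$. By Lemma~\ref{lem:yule}$(i)$ the second number is Poisson with mean at most $Ne^{-cK}$. It therefore exceeds $N/\sqrt K$ with probability $\exp(-\Omega(N\sqrt K))$.
\end{proof}

\subsection{Avalanches}

Take a Poisson process of intervals $[i,i+j]$, with $i\ge0$ and $j\ge1$ integers. Let $q_j$ be the mean number with a given left endpoint and length at least $j$, and suppose that $\sum q_j<\infty$. Call $j\ge1$ \emph{vacant} if no interval contains $[j-1,j]$. This has probability $p_j=\exp(-q_1-\dots-q_j)$. The vacant integers form a renewal process (compare~\cite{FFS}), whose increment we denote by $G$. Note that $G$ is stochastically increasing in $(q_j)$. Put
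\[f(z)=\sum_{j\ge1}z^j(p_{j-1}-p_j).\]

\begin{lemma}\label{lem:psi}
For all $z>0$ we have $\sum_{j\ge0}z^j\P(G>j)=\sum_{i\ge0}f(z)^i$. Now let $z\ge1$ and $f(z)<1$, and define
\[\psi(w)=1+\frac{z-1}{1-f(z)}\sum_{j=0}^{w-1}z^jp_j\qquad(w=0,1,\dots).\]
If $\xi$ is the greatest length of an interval starting at a given point, or $0$ if there is none, then
\begin{equation}\label{eq:psi}
z\,\E\psi(\max\{w-1,\xi\})=\psi(w)\quad(w\ge1),\qquad1\le z^{-w}\psi(w)\le\frac1{1-f(z)}.
\end{equation}
\end{lemma}

\begin{proof}
For $z<1$, the sum $\sum_jz^jp_j$ equals both $1/(1-\E z^G)$ and $(1-f(z))/(1-z)$. This gives the first identity as an identity of power series with non-negative coefficients.

Let $d_j=\psi(j)-\psi(j-1)$. Since $\P(\xi<j)=p_j/p_{j-1}$,
\[\E\psi(\max\{w-1,\xi\})=\psi(w-1)+\sum_{j\ge w}d_j(1-p_j/p_{j-1}).\]
The equation in~\eqref{eq:psi} for $w=1$ reads $z+d_1f(z)=1+d_1$. The difference of two consecutive equations reads $d_{w+1}=zd_wp_w/p_{w-1}$. Both hold by definition. The equation gives $\psi(w)\ge z\psi(w-1)$, and hence the lower bound. The upper bound follows from $p_j\le1$.
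\end{proof}

Fix an epoch $u$ and $y>0$. Take the boxes of the sea at epoch $u$ whose lower left corners lie in $(y+o(1))\ell N$ given rows, and project them onto the horizontal axis. This defines $(q_j)$, $f$ and $G$.

\begin{lemma}\label{lem:limit}
If $F(u,y,\theta)<\infty$ then $f(e^{\theta/\ell})\to F(u,y,\theta)$. Moreover, let $d>0$, and let $\ell\zeta_N$ be the sum of a Poisson number, with mean $(yd+o(1))\ell$, of independent copies of $G$. Then $\zeta_N$ converges in law to a variable $\zeta$ with $\log\E e^{\theta\zeta}=d\,h(u,y,\theta)/2$ for all $\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:yule} and dominated convergence, $\sum_{j\le w\ell}q_j\to yM_u(w)$. (In the continuous case a margin $b$ contributes $O(b\min\{\sigma,\log N\}/\ell)=o(1)$.) Since $p_{j-1}-p_j\le q_j$, it remains to bound the tail of $\sum_je^{\theta j/\ell}q_j$ uniformly. In the discrete case the $q_j$ are at most a constant times their limits, for which this series converges because $F<\infty$. In the continuous case $M_u'(w)\ge\frac12\exp(-2we^{-2u})$, so $\theta<2e^{-2u}$. Lemma~\ref{lem:yule}$(iii)$ then bounds the series for a positive parameter larger than $\theta$. This proves the first claim.

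For $\theta\le0$ and $z=e^{\theta/\ell}$, Lemma~\ref{lem:psi} gives
\[\log\E e^{\theta\zeta_N}=(yd+o(1))\frac{\ell(z-1)}{1-f(z)}\to yd\chi(\theta)\sum_{i\ge0}F(u,y,\theta)^i.\]
The limit is continuous at $0$, so $\zeta_N$ converges in law. Both $\E e^{\theta\zeta}$ and $\sum_iF^i$ are Laplace transforms of positive measures. Each is thus analytic up to its abscissa of convergence and singular there. So the abscissae agree, and the identity extends to all $\theta$ by analytic continuation and monotone convergence.
\end{proof}

The law of $\zeta$ is stochastically increasing in $u$ and $y$, so \emph{$L$ is non-increasing in $u$ and $y$}. For $y>0$ it is finite, and hence continuous in $\beta$. Indeed, in the discrete and continuous cases respectively,
\begin{equation}\label{eq:Lbound}
L(u,y,\beta)\le\beta\log_+\big(\beta/(2y)\big)\qquad\text{and}\qquad L(u,y,\beta)\le2e^{-2u}\beta.
\end{equation}

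\subsection{A motionless sea}

For part $(c)$ we need a \emph{static case}, which has a large fixed integer parameter $r$. Here $\ell=1$, $N\to\infty$ is arbitrary, $K=\sqrt{\log N}$, and nothing grows. The sea is a Poisson process of square boxes, those of width $j$ having intensity $\nu_r(j)/N$ per site. We assume that $\nu_r$ is supported on $[1,r+O(1)]$, has mass $O(1)$, and satisfies
\begin{equation}\label{eq:nu}
\nu_r([j,\infty))=(1-j/r)_++O(1/r)\qquad(j\ge4).
\end{equation}
The first claim of Lemma~\ref{lem:few} remains true. Use~\eqref{eq:Fh} with $\chi=0$ and $M(w)=\sum_j\min\{j,\lfloor w\rfloor\}\nu_r(j)$. Then $L=\beta g_r(y)$, where $g_r(y)$ is the root $\theta$ of $F=1$. Define $I_B$ and $I$ as in the discrete case; they do not depend on $s>0$.

Let $q_j=y\nu_r([j,\infty))$. By Lemma~\ref{lem:psi}, $\P(G>j)$ is a renewal sequence, and so is supermultiplicative. Hence
\begin{equation}\label{eq:cover}
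\P(G>j)=\exp\big(-(g_r(y)+o(1))j\big)\qquad(j\to\infty).
\end{equation}
In particular $g_r$ is non-increasing.

\begin{lemma}\label{lem:static}
As $r\to\infty$ we have $r^2\int_0^\infty g_r\to\lambda<\infty$ and $\liminf r^2I\ge2\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, the value of $F$ at $(y/r,\theta/r)$ tends to
\[\int_0^1y(1-w)e^{\theta w-y(w-w^2/2)}\,dw.\]
Integrating by parts and replacing $w$ by $1-w$, we see that this equals $1$ exactly when $\theta$ solves~\eqref{eq:g}. So $g$ is well defined and $rg_r(y/r)\to g(y)$. There is no vacancy as long as an interval of length at least $r/2$ starts at $0$ and in each successive block of $\lfloor r/4\rfloor$ integers. Hence $rg_r(y/r)\le-5\log(1-e^{-y/10})$ for large $r$, and dominated convergence gives the first claim.

We next show that $g$ is convex. Its inverse $y(g)$ is smooth and decreasing. Let $w$ have density $ge^{-gw+yw^2/2}$ on $[0,1]$, and put $\xi=w-y'w^2/2$. Differentiating the logarithm of~\eqref{eq:g} twice gives
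\[\E\xi=1/g\qquad\text{and}\qquad y''\,\E w^2/2=g^{-2}-\operatorname{Var}\xi.\]
The logarithm of the ratio of the density of $\xi$ to the exponential density $ge^{-g\xi}$ is $(y-gy')w^2/2-\log(1-y'w)$. This is convex in $w$ and vanishes at $0$. So the first density exceeds the second exactly on an interval, with endpoints $\xi_0$ and $\xi_1$ say. Integrate $(\xi-\xi_0)(\xi-\xi_1)$ against the difference of the densities. As the means agree, we obtain $\operatorname{Var}\xi\le g^{-2}$. Thus $y''\ge0$, and $g$ is convex.

The rest is Holroyd's argument~\cite{Hol} that the diagonal is optimal. Let $\hat g(y)=g(y+\delta)$, and define a symmetric function by $V(x,y)=2\int_0^y\hat g+(x-y)\hat g(y)$ for $x\ge y$. By convexity $\partial_xV\le\hat g(y)$ and $\partial_yV\le\hat g(x)$, and by monotonicity $V\ge2\int_0^{(x+y)/2}\hat g$. For large $r$ we have $rg_r(y/r)\ge\hat g(y)$ on $[0,B]$. Therefore $r^2I_{B/r}\ge2\int_0^{B/2}\hat g$. Now let $\delta\to0$ and $B\to\infty$.
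\end{proof}

\section{Terminal velocity}\label{sec:tv}

This section concerns the growth process, in the original time units. For a unit vector $e$, let $T_m(e)$ be the time it takes to reach the origin from $\{x:x\cdot e\le-m\}$. The first lemma combines an exponential form of an inequality of Aldous~\cite{Ald} with the strategy of Armstrong and Cardaliaguet~\cite{AC}, in which concentration takes the place of subadditivity.

\begin{lemma}\label{lem:half}
There are absolute constants $c,C>0$, and speeds $w=w_\eps(e)\in[c\eps,C]$, such that
\[\P\big(|T_m(e)-m/w|\ge Cm^{2/3}\big)\le\exp(-m^c)\]
for all $\eps\in(0,1]$, all $e$ and all $m\ge C\eps^{-10}$.
\end{lemma}

\begin{proof}
Put $\bar T_m=\E T_m$, so that $cm\le\bar T_m\le3m/\eps$. Restrict to a large square, and let $J(A)$ be the expected time to reach the origin from $A$. Adding a neighbour $x$ to $A$ lowers $J$ by some $\Delta_x\in[0,1/\eps]$, since we could simply wait for $x$ to be infected. If $c_x$ is the infection rate of $x$ and $0\notin A$, then $\sum_xc_x\Delta_x=1$. Thus $\sum_xc_x(e^{\theta\Delta_x}-1)\le\theta+\theta^2/\eps$ for $|\theta|\le\eps$. Optional stopping gives
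\[\E\exp\big(\theta\bar T_m-(\theta+\theta^2/\eps)T_m\big)\le1,\]
and Fatou's lemma removes the restriction. Taking $\theta=\pm\eps a/(4\bar T_m)$, we get
\begin{equation}\label{eq:conc}
\P(|T_m-\bar T_m|\ge a)\le2\exp\big(-\eps a^2/(8\bar T_m)\big)\qquad(0\le a\le\bar T_m).
\end{equation}
For $a=m^{2/3}$ this is $\exp(-\Omega(m^{2/15}))$.

Let $m'\in\{m,2m\}$ and start from $\{x\cdot e\le-m-m'\}$. By~\eqref{eq:conc} and a union bound, the following holds with probability close to $1$: within $S(m^2)$, the infected set is contained in $\{x\cdot e\le-m'\}$ at time $\bar T_m-a$, and contains it at time $\bar T_m+a$. Restart from this half-plane at these two times. Lemma~\ref{lem:speed} and~\eqref{eq:conc} then give $|\bar T_{m+m'}-\bar T_m-\bar T_{m'}|\le3a$.

Hence $\bar T_m/m$ changes by $O(m^{-1/3})$ when $m$ is doubled or tripled. Summing a geometric series, the same holds when $m$ is multiplied by any number $2^i3^j$. The ratios of consecutive such numbers tend to $1$, and $\bar T_m$ is monotone. So $\bar T_m/m$ converges, with error $O(m^{-1/3})$, and~\eqref{eq:conc} completes the proof.
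\end{proof}

Put
\[v=\sqrt{2\eps}\qquad\text{and}\qquad t_0=\frac1{4\eps}\log\frac1\eps.\]
That $v$ is the terminal velocity is stated in~\cite[Theorem~2.2]{BGMRS}. We prove the two estimates we need, using the known link between layer growth and increasing chains (see~\cite{PS}).

\begin{lemma}\label{lem:notfast}
For each $\delta>0$ there is $c>0$ such that, if $\eps$ is small, $e$ is a coordinate direction and $m\ge\eps^{-1/4}$, then $\P\big(T_m(e)\le(1-\delta)m/v\big)\le\exp(-m^c)$.
\end{lemma}

\begin{proof}
Let $\Delta=\eps^{-2/3}$, start from $\{(x,y):y\le0\}$, and restrict to $|x|\le\eps^{-22}$. We claim that for each small $\eta>0$, outside an event of probability $\exp(-\eps^{-\Omega(1)})$, no site above height $(1+3\eta)v\Delta$ is infected by time $\Delta$.

Since $v\Delta=o(m)$, iterating the claim and using Lemma~\ref{lem:speed} proves the lemma for $m\le\eps^{-20}$. Comparison with Lemma~\ref{lem:half} at $m=\eps^{-20}$ then shows that $w_\eps(e)\le(1+o(1))v$, and that lemma deals with all larger $m$.

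To prove the claim, associate with heights $(H_x)$ the set
\[A(H)=\big\{(x,y):y\le\max\{H_x,\min\{H_{x-1},H_{x+1}\}\}\big\},\]
and put $H_x^*=\max\{H_{x-1},H_x,H_{x+1}\}$. No site outside $A(H)$ has both of its horizontal neighbours in $A(H)$. So among the sites of column $x$ outside $A(H)$, only the lowest can have two neighbours in $A(H)$. The site at height $H_x^*+1$ has at most one, and higher sites have none. As long as all heights are at most $2v\Delta$, we can therefore keep the infected set inside $A(H)$, where $H$ starts at $0$ and evolves by the rules
\[H_x\to H_x^*\ \text{ at rate }1+2\eps v\Delta,\qquad H_x\to H_x^*+1\ \text{ at rate }\eps.\]
Call rings of the second kind \emph{marks}. If $H_x=j$ at time $\Delta$, then some space-time path, which enters a column only at one of its rings, passes through $j$ marks.

Move each mark horizontally by an independent uniform amount in $[0,1]$, to obtain a planar Poisson process of intensity $\eps$. The following three statements hold outside an event of the required probability, by union bounds over $\eps^{-O(1)}$ positions.

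First, in a time interval of length $t\ge\eps^{-1/5}$ no path moves further than $(1+\eta)t$, since each column rings at rate $1+o(1)$. Second, by Lemma~\ref{lem:crowd} with $z=2$, each square of side $5\Delta$ contains at most $\eps^{-1/10}=o(v\Delta)$ marks with another mark within distance $3\eps^{-1/5}$. The remaining marks on a path are at least $\eps^{-1/5}$ apart in time. They therefore form a chain for the order $|x'-x|\le(1+2\eta)(t'-t)$, which lies in an order interval with integer endpoints and area at most $(1+3\eta)\Delta^2/2$. Third, by~\eqref{eq:ulam}, all such chains have length at most $(1+2\eta)v\Delta$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:notslow}
Fix $\delta>0$, and let $\eps\to0$ and $m\gg\eps^{-1/2}$. With high probability the growth process started from the origin fills $S(m)$ by time $(1+\delta)(t_0+m/v)$.
\end{lemma}

\begin{proof}
Fix a large integer $T$ and let $m_0=T\eps^{-1/2}$. By~\cite[Theorem~2.1]{BGMRS}, which applies whenever $1\ll m_0\ll\sqrt{\eps^{-1}\log\eps^{-1}}$, with high probability $S(m_0)$ is filled by time $(1/2+o(1))\eps^{-1}\log m_0=(1+o(1))t_0$.

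Now work in the strip $|x|\le m_0$ above an infected row. The infected set dominates a height function in which $H_x$ increases by one at marks of rate $\eps$, and also at rings of rate $1-\eps$ if a neighbouring column is higher. Scale $x$ and time by $\eps^{-1/2}$, so that the marks converge to a Poisson process of unit intensity.

Let $(x_j,s_j)$ be a chain of marks in $[-T,T]\times[0,T^2]$, with $|x_{j+1}-x_j|<s_{j+1}-s_j$ in the limit. Following successive rings from the $j$th mark, we reach column $x$ at time $s_j+|x-x_j|+o(1)$, uniformly in $x$, with high probability. These times increase with $j$, so by induction $H_x\ge j$ at the $j$th of them. Thus by time $T^2+3T$ we have filled one row for each mark of the chain.

The region contains $T$ consecutive order intervals of area $T^2/2$. By~\eqref{eq:ulam}, the number of rows gained, truncated at $2T^2$, has mean at least $(\sqrt2-\eta)T^2$ for small $\eps$, where $\eta\to0$ as $T\to\infty$. Repeat independently, in all four directions. By Chebyshev's inequality, the four strips reach distance $m$ within time $(1+\delta/2)m/v$ with high probability. By Lemma~\ref{lem:corner}, the rest of $S(m)$ is then filled in expected time $O(m)=o(m/v)$.
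\end{proof}

\section{The upper bounds}\label{sec:upper}

We first show that a critical droplet quickly infects the origin. Tile $\Z^2$ by $a\times a$ \emph{cells}. The \emph{span} of a set of cells is obtained by repeatedly adding any cell that has both a horizontal and a vertical neighbour in the set.

\begin{lemma}\label{lem:spread}
Let $N\to\infty$, and suppose that there are constants $c,C,J>0$ as follows.
\begin{enumerate}
\item[$(i)$] With probability at least $c/N$, a given cell is infected at time $t$ in the process restricted to distance $Ca$ from it.
\item[$(ii)$] For each fixed $B$, with probability at least $e^{-JN}$, a given line of $BN$ cells is in the span of the cells infected at time $t$ in the process restricted to a square of side $O(aN)$.
\end{enumerate}
Then for each $\delta>0$ we have $\tau\le t+ae^{(J/2+\delta)N}$ with high probability.
\end{lemma}

\begin{proof}
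Call a cell good if the event in $(i)$ occurs. These events have finite range of dependence, so a line of $j$ cells contains a good cell with probability at least $1-e^{-c'j/N}$. If it does, and it lies alongside a spanned line, then it is spanned. By Harris's inequality, the line in $(ii)$ is spanned and extends to a spanned square of side $N^3$ with probability at least
\begin{equation}\label{eq:product}
e^{-JN}\big(1-e^{-c'B}\big)^{BN}\prod_{j\ge BN}\big(1-e^{-c'j/N}\big)^2\ge e^{-(J+\delta/2)N},
\end{equation}
if $B$ is large.

Let $m=e^{(J+\delta)N/2}$. Within $m$ cells of the origin there is room for $\Omega(m^2/N^6)$ independent attempts, so with high probability one succeeds. With high probability every line of $N^3$ cells in this region contains a good cell. The origin is then spanned using only $O(mN^3)$ cells, along an L-shaped corridor. By Lemma~\ref{lem:corner}, the conditional expectation of the time needed to fill these one by one is $O(amN^3)$. Now apply Markov's inequality.
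\end{proof}

Starting the product in~\eqref{eq:product} from a single good cell shows that, under $(i)$ alone, a given square of side $xN$ is spanned with probability at least
\begin{equation}\label{eq:start}
\exp\Big(2N\int_0^x\log(1-e^{-c'y})\,dy-o(N)\Big).
\end{equation}

The \emph{ideal process} is the one in which two-neighbour infections are instantaneous.

\begin{lemma}\label{lem:route}
In the discrete and continuous cases, fix $B,\delta>0$ and $s<s'$. There is a rectangle, with both sides of order $\ell N$ and semi-perimeter at least $B\ell N$, which the ideal process restricted to a square of side $O(\ell N)$ fills by epoch $s'$ with probability at least $\exp(-(I_B(s)+\delta)N)$.
\end{lemma}

\begin{proof}
Take a route of cost at most $I_B(s)+\delta/4$. We first fill a square corresponding to its starting point.

In the discrete case, translate the route by $(\gamma,\gamma,\gamma)$, for small $\gamma>0$. This does not increase its action. By~\eqref{eq:start} with $c'=\gamma$, the nuclei born by time $\gamma$ fill a given square of side $\gamma N$ with probability $\exp(-O(\gamma\log(1/\gamma))N)$.

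In the continuous case, let the route start at $(u_0,x_0,x_0)$. With probability $\Omega(N^{-2})$ a nucleus is born in $S(\ell)$ before time $1/N$. By Lemma~\ref{lem:yule}$(i)$ and $(ii)$, it fills the centred square of side $x_0\ell N$ by epoch $u_0$ with probability at least $\exp(-(2x_0e^{-2u_0}+o(1))N)$.

Now cut the route into short linear pieces. To follow a piece from $(u,x,y)$ to $(u+d,x+\alpha,y+\beta)$ it suffices to fill four strips, one on each side of the current rectangle. Consider the right-hand strip, which has $\alpha\ell N/2$ columns and $y\ell N$ rows. Let $E$ be the increasing event that it is filled by epoch $u+d$ if the column on its left is infected at epoch $u$. We claim that
\begin{equation}\label{eq:strip}
\P(E)\ge\exp\big(-\big(d\,L(u,y,\alpha/d)/2+o(1)\big)N\big).
\end{equation}
The lemma follows from this and Harris's inequality. Indeed, $L$ is finite and monotone along each linear segment, so the resulting Riemann sums converge to the action.

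Construct the sea, with margin $1$, using the true clocks for uncrowded nuclei and independent clocks for crowded ones. Project the boxes at epoch $u$ which lie in the rows of the strip, with $0$ placed at its first column. Suppose that $[j-1,j]$ is covered by the box of an uncrowded nucleus. Then column $j$ or column $j+1$ contains an infected site, so column $j$ is filled as soon as column $j-1$ is. Any other column waits at most for a slow ring, and these arrive at rate $y\ell N$.

By Lemma~\ref{lem:few}, outside an event of negligible probability the crowded nuclei cover only $o(\ell N)$ columns. With probability at least $1/2$, a time $o(1)$ supplies enough rings for these. The rings in the remaining time suffice for the vacant columns if the sum of $N$ independent copies of the variable $\zeta_N$ of Lemma~\ref{lem:limit} is at least $\alpha N/2$.

Split this sum into blocks of a large fixed size $j$, and require each block to exceed $(\alpha/2+\eta)j$, for small $\eta>0$. Convergence in law, \eqref{eq:cramer} and the continuity of $L$ in its last variable now give~\eqref{eq:strip}.
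\end{proof}

\begin{prop}\label{prop:upperab}
In the discrete and continuous cases, suppose that $k\ll\sqrt{n/\log n}$, and fix $s<s'$ and $\delta>0$. Then with high probability
\[\tau\le(\sigma+s')n/k+\ell e^{(I(s)/2+\delta)N}.\]
\end{prop}

\begin{proof}
In a square of side $O(\ell N)$, ignore the nucleation and slow clocks whenever some healthy site has two infected neighbours. If these pauses are cut out, what remains has the law of the ideal process. Given its evolution, the expected total length of the pauses is $O(\ell^2N^2)=O(k\log n)=o(n/k)$ in the original units. So the true process achieves whatever the ideal one does, with a delay of $o(1)$ in epoch, with at least half the probability.

We may therefore apply Lemma~\ref{lem:spread} with $a=\lceil\ell\rceil$. Condition $(ii)$ holds for any $J>I(s)$, by Lemma~\ref{lem:route}. Condition $(i)$ is immediate in the discrete case. In the continuous case a cell receives a nucleus before time $1$ with probability $\Omega(1/N)$, and by Lemma~\ref{lem:yule} this nucleus fills the cell in time with probability $\Omega(1)$.
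\end{proof}

For part $(c)$, put
\[t_1=\Big(\frac{\lambda n^2}{4k\log(n/k)}\Big)^{1/3}\qquad\text{and}\qquad a=\lfloor2vt_1/r\rfloor.\]
If $k=\Omega(\sqrt n(\log n)^2)$ and $k\ll n$, then for fixed $r$
\begin{equation}\label{eq:scales}
t_0=O(t_1),\qquad a\gg\eps^{-1/2},\qquad a\ge n^{1/4-o(1)},\qquad\frac{a^2t_1}n\sim\frac{2\lambda}{r^2\log(1/\eps)}.
\end{equation}

\begin{prop}\label{prop:upperc}
If $k=\Omega(\sqrt n(\log n)^2)$ and $k\ll n$, then $\tau\le(1+o(1))(t_0+t_1)$ with high probability.
\end{prop}

\begin{proof}
Fix $\delta>0$ and then a large $r$. Let $t=(1+\delta)(t_0+t_1)$ and $1/N=(1+\delta)a^2t_1/n$. To a nucleus born at time $(1+\delta)(1-w)t_1$, where $2/r\le w\le1$, assign the square of side $2\lfloor wr/2\rfloor-1$ cells centred on its own cell. On the lattice of cells, these squares form a static sea.

By Lemma~\ref{lem:notslow}, a nucleus fills its square by time $t$ with probability $1-o(1)$. By Lemma~\ref{lem:notfast}, this remains true in the process restricted to distance $2vt=O(a)$ from it. This gives condition $(i)$ of Lemma~\ref{lem:spread}.

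Consider a strip of $\alpha N$ columns and $yN$ rows of cells. By~\eqref{eq:cover}, the assigned squares meet every one of its columns with probability at least $\exp(-(\alpha g_r(y)+o(1))N)$. Given the nuclei, choose one such square for each column. By Harris's inequality they are all filled with probability $e^{-o(N)}$. Starting from~\eqref{eq:start} with small $x$, and growing along the diagonal by thin strips, we obtain condition $(ii)$ for any $J>2\int_0^\infty g_r$.

By Lemma~\ref{lem:static} and~\eqref{eq:scales}, if $r$ is large then Lemma~\ref{lem:spread} gives $\tau\le t+a\eps^{-1/2+\Omega(1)}=t+o(t_1)$ with high probability.
\end{proof}

\section{The lower bounds in the accelerating regime}\label{sec:lower}

We use a version of the rectangles processes of~\cite{AL,BGMRS}. The static case is treated at the same time, for use in the next section.

\begin{defn}[The box process]
The state is a family of rectangles with disjoint boxes. Each nucleus adds a one-site rectangle. A slow ring at a site adjacent to a rectangle advances that side by one step. Whenever two boxes meet, the two rectangles are replaced by their hull. The margin is $1$ unless we say otherwise.

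In the static case we start from the boxes of the sea, after enlarging those of the crowded nuclei to a given bounded size. We then only perform the mergers.
\end{defn}

The infected set is always contained in the union of the rectangles, since no site outside them has two neighbours in that union. The box process is monotone in the set of nuclei, and the nuclei that formed a box lie inside it. Widths and heights of boxes are subadditive under mergers. In particular the largest semi-perimeter at most doubles at each step, as observed by Aizenman and Lebowitz~\cite{AL}.

Throughout this section $Q$ is a square of side $O(\ell N)$, and processes are run up to a fixed epoch.

\begin{lemma}\label{lem:small}
There is $c>0$ such that, for small fixed $\delta>0$, the nuclei in $Q$ generate a box with $\phi\ge\delta\ell N$ with probability $O(e^{-c\delta N})$. In the box process of any finite region, the origin lies in a box with $\phi\le\delta\ell N$ with probability $O(\delta)$.
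\end{lemma}

\begin{proof}
Give each nucleus an independent Yule process of rate $2$, started from four individuals at its birth, and call its final size the weight of the nucleus. In the static case let the weight be a large constant. By subadditivity, we may couple so that the semi-perimeter of each box is at most the total weight of its nuclei. By Lemma~\ref{lem:yule}$(i)$, for small fixed $\theta>0$ the total weight $Z$ in a square of side $m$ satisfies
\[\E e^{\theta Z/\ell}\le\exp\big(Cm^2/(\ell^2N)\big).\]
The first box with $\phi\ge\delta\ell N$ lies in one of boundedly many fixed squares of side $4\delta\ell N$, and the first claim follows. Also $\E Z=O(m^2/(\ell N))$, so the origin lies in a box with $m\le\phi\le2m$ with probability $O(m/(\ell N))$. Sum this over dyadic $m$.
\end{proof}

\subsection{The exploration}

In a \emph{seeded process} we are given a set of sites, the \emph{seeds}, and some \emph{active} boxes, each containing a seed of its own. The active boxes grow and merge as in the box process. There is also an independent Poisson process of growing boxes. Its intensity is at most that of the sea, and its boxes never come within distance $K^2\ell$ of a seed. These boxes ignore one another. When one of them meets an active box it is removed, and the active box is replaced by the hull of the two.

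The next proposition is the main step in all three lower bounds.

\begin{prop}\label{prop:explore}
Fix $B,x_*,\gamma>0$ and $u_*\le s$. Start a seeded process, with constant margin, at epoch $u_*$. Suppose that there are $o(N)$ seeds, and that the total width and the total height of the active boxes are at most $x_*\ell N$. Then the probability that an active box has $\phi\ge B\ell N$ by epoch $s$ is at most $\exp(-(J-o(1))N)$, uniformly. Here $J$ is the infimum of the actions of routes that start at $(u_*+\gamma,x_*+\gamma,x_*+\gamma)$ and end with $u\le s+2\gamma$ and $x+y\ge B$.
\end{prop}

\begin{proof}
We construct a larger family of active boxes, driven by the same clocks. Let $X$ be their initial total width, plus all later increases in width other than those due to mergers of two active boxes. Define $Y$ in the same way from heights. These bound the total width and height. We stop when $X+Y\ge B\ell N$, or when there is nothing left to do at epoch $s$.

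\smallskip\noindent\emph{Phases.} Fix $\eta>0$ very small. A phase ends when we stop, or when $u+(X+Y)/(\ell N)$ has increased by $\eta$, where $u$ is the current epoch. So there are $O(1/\eta)$ phases.

Let $d_i$ be the duration of phase $i$, rounded up to a positive multiple of $\eta^2$. Let $\alpha_i$ and $\beta_i$ be the increases of $X/(\ell N)$ and $Y/(\ell N)$ during it, rounded down to multiples of $\eta^2$. Put
\[(u_i,x_i,y_i)=(u_*+\gamma,x_*+\gamma,x_*+\gamma)+\sum_{j\le i}(d_j,\alpha_j,\beta_j).\]
Each operation below changes $X+Y$ by $o(\ell N)$, and the rounding errors add up to $O(\eta)$. Hence throughout phase $i$
\begin{equation}\label{eq:dominate}
u\le u_{i-1},\qquad X\le x_{i-1}\ell N,\qquad Y\le y_{i-1}\ell N.
\end{equation}
Moreover, if we stop because $X+Y\ge B\ell N$, then the points $(u_i,x_i,y_i)$ are the vertices of a route allowed in the definition of $J$.

\smallskip\noindent\emph{Operations.} During phase $i$, freeze each box of the sea in its state at epoch $\min\{u_{i-1},s\}$. We reveal these boxes gradually, and each is put inside an active box when it is revealed.

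Between phases, enlarge by $K\ell$ in all four directions every active box with $\phi\ge K^2\ell$. This adds $O(\ell N/K)$ to $X+Y$. An active box that has taken in a box of the sea has $\phi\ge K^2\ell$, because it also contains a seed. So the enlargement ensures that revealed boxes stay inside active boxes for ever.

Each active box $R$ has a \emph{core} $R^\circ\subset R$, a possibly degenerate box which meets no unrevealed box. At the start of a phase the core is a single seed. The \emph{gap} of a side of $R$ is its distance from the corresponding side of $R^\circ$. We repeatedly perform the first applicable operation in the following list.
\begin{enumerate}
\item If two active boxes meet, merge them. Keep the core of the one with more seeds, breaking ties arbitrarily.
\item If some side has a positive gap, advance that side of $R^\circ$ by one. Reveal the boxes that meet the new core, and replace $R$ by its hull with them.
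\item Let time run until a slow ring advances a side of an active box, or the phase ends.
\end{enumerate}
While time runs, the active boxes are disjoint, and any box of the sea that meets one of them is contained in it. By induction they therefore contain the active boxes of the seeded process. Also, each revelation inspects a set of growing boxes that is determined by the past. So, given the past, the unrevealed boxes form a Poisson process with at most the original intensity.

Operation (2) is used $O(\ell N\log N)$ times in a phase. To see this, note that it lowers the sum of the gaps by one before any boxes are added. That sum starts at $O(\ell N)$, and rises only with $X+Y$, or at a merger by at most the semi-perimeter of the box with fewer seeds. Each unit of $X+Y$ is charged for a merger only when the number of seeds in its box at least doubles.

\smallskip\noindent\emph{The supermartingale.} Condition on the past at the start of phase $i$, and write $(u,x,y)$ for $(u_{i-1},x_{i-1},y_{i-1})$. Fix $\theta_1,\theta_2\ge0$ such that $h_1=h(u,y,\theta_1)$ and $h_2=h(u,x,\theta_2)$ are finite, and put $z_j=e^{\theta_j/\ell}$. Let $\psi_1$ be the function of Lemma~\ref{lem:psi} for $z_1$ and the projection of the sea at epoch $u$ from $y\ell N$ rows. Define $\psi_2$ likewise from $z_2$ and $x$. Set
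\[\Phi=z_1^Xz_2^Y\prod_{\text{vertical sides}}z_1^{-w}\psi_1(w)\prod_{\text{horizontal sides}}z_2^{-w}\psi_2(w),\]
where the products run over the sides of the active boxes, and $w$ is the gap. By~\eqref{eq:psi} and Lemma~\ref{lem:limit} (in the static case simply $f=F$), each factor in the products lies between $1$ and a constant. Hence $\Phi=z_1^Xz_2^Ye^{o(N)}$. For the same reason, the $o(N)$ uses of operation (1) multiply $\Phi$ by at most $e^{o(N)}$ in all.

Consider operation (2), say on a right side with gap $w\ge1$. The newly revealed boxes missed the old core, so their left sides lie on the line through the new right side of the core.

Call such a box irregular if it sticks out above or below the core. It then contains one of the two new corners of the core, so one exists with probability $O(K\log N/(\ell N))$. In that event $\Phi$ is multiplied by at most $e^{O(K)}=N^{o(1)}$.

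Otherwise, let $\xi$ be the largest width revealed, or $0$ if there is none. The gap becomes $w'=\max\{w-1,\xi\}$ and $X$ increases by $w'-w+1$, so $\Phi$ is multiplied by $z_1\psi_1(w')/\psi_1(w)$. The core has height at most $y\ell N$ by~\eqref{eq:dominate}. Hence $\xi$ is stochastically dominated by the variable in~\eqref{eq:psi}, and this factor has mean at most $1$.

Thus operation (2) multiplies $\Phi$, in conditional mean, by at most $1+N^{-1+o(1)}/\ell$. The product of these bounds over a phase is $e^{o(N)}$.

During operation (3) all gaps are zero. Vertical sides advance at total rate at most $2y\ell N$, and each advance multiplies $\Phi$ by $\psi_1(1)=1+(z_1-1)/(1-f(z_1))$. Horizontal sides are similar. By Lemma~\ref{lem:limit}, the drift of $\Phi$ is at most $(h_1+h_2+o(1))N\Phi$. In the static case there are no rings, and $h_1=h_2=0$.

Dividing $\Phi$ by the factors accumulated so far gives a non-negative supermartingale. By optional stopping and Markov's inequality, the conditional probability that phase $i$ has given values $(d_i,\alpha_i,\beta_i)$ is at most
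\[\exp\Big(-N\big(\theta_1\alpha_i+\theta_2\beta_i-d_i(h_1+h_2)\big)+o(N)\Big).\]

The possible sequences $(d_i,\alpha_i,\beta_i)_i$ form a finite set that does not depend on $N$. We may therefore optimise $\theta_1$ and $\theta_2$ separately for each sequence and each $i$. A given sequence then has probability at most
\[\exp\Big(-N\sum_id_i\big(L(u_{i-1},y_{i-1},\alpha_i/d_i)+L(u_{i-1},x_{i-1},\beta_i/d_i)\big)+o(N)\Big).\]
By the monotonicity of $L$, the sum is at least the action of the corresponding route. The proposition follows.
\end{proof}

\subsection{Reduction to a seeded process}

In the continuous case there are too many late nuclei for us to treat them as seeds. We absorb them into the margin.

\begin{lemma}\label{lem:young}
The box process of the nuclei in $Q$ can be coupled with the box process of the old nuclei in $Q$, with margin $b(t)$ at time $t$, so that the following holds outside an event of negligible probability. Every box of the first either has $\phi\le b(t)$ or lies in a box of the second.
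\end{lemma}

\begin{proof}
For each rectangle $R$ of the second process, keep an outer rectangle $R'\supset R$, initially equal to $R$. Also create a stray rectangle at each nucleus that is not old. Outer and stray rectangles are driven by the true clocks. When a side of $R'$ advances, the same side of $R$ advances with probability equal to the ratio of their lengths. A stray rectangle within distance $2$ of a stray or outer rectangle is merged with it. When two rectangles of the second process merge, so do their outer rectangles.

Let $Z(t)$ be the sum of the differences $\phi(R')-\phi(R)$, plus the total semi-perimeter of the boxes, with margin $1$, of the strays. As long as $Z(t)<b(t)$, the boxes with margin $1$ of the outer rectangles lie in the disjoint boxes of the second process. So the outer and stray rectangles contain those of the first process, and the conclusion holds.

Mergers do not increase $Z$. It is therefore dominated by a Yule process of rate $2$ with four immigrants for each nucleus in $Q$ born after time $4\log N$. By Lemma~\ref{lem:yule}$(i)$ we have $\E\exp(cN^8e^{-2t}Z(t+1))\le e^{O(N)}$, and so $\P(Z(t+1)\ge b(t))\le\exp(-\Omega(N^5))$. Sum this over the $O(N)$ integer values of $t$.
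\end{proof}

\begin{prop}\label{prop:local}
In each of the three cases, fix $B>0$ and $s'<s$. The nuclei in $Q$ generate a box with $\phi\ge B\ell N$ by epoch $s'$ with probability at most $\exp(-(I_B(s)-o(1))N)$.
\end{prop}

\begin{proof}
Outside the static case, Lemma~\ref{lem:young} allows us to keep only the old nuclei and use margin $b(t)$. Let $\Pi$ be the set of nuclei. Call $\Sigma\subset\Pi$ \emph{valid} if it contains the crowded nuclei, and no nucleus outside $\Sigma$ grows beyond the stopping size before its first merger. By Lemma~\ref{lem:few}, outside an event of negligible probability there is a valid set of size at most $2N/\sqrt K$.

Fix $\Pi$ and $\Sigma$. The law of the box process is unchanged if each nucleus outside $\Sigma$ uses private clocks until its first merger. If $\Sigma$ is valid, then no first merger joins two such lone droplets. By induction, every box formed with a nucleus of $\Sigma$ then lies in an active box of the following seeded process: the seeds are the sites of $\Sigma$, active from time $0$, and the sea is made of the private droplets of $\Pi\setminus\Sigma$.

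Now sum over $\Sigma$ using~\eqref{eq:mecke}. Since $\Sigma$ contains the crowded nuclei, we may delete from the resulting Poisson sea all nuclei within distance $3K^2\ell$ of a seed. Moreover
\[\sum_{j\le2N/\sqrt K}\frac{O(N\log N)^j}{j!}=e^{o(N)}.\]
It therefore suffices to prove the bound for a seeded process with $o(N)$ fixed seeds.

In the discrete and static cases, apply Proposition~\ref{prop:explore} with $u_*=0$ and $x_*=\gamma$. The action of the segment from $(0,0,0)$ to $(\gamma,2\gamma,2\gamma)$ tends to $0$ with $\gamma$, by~\eqref{eq:Lbound} or by the integrability of $g_r$. This gives the result.

In the continuous case we must first control the process up to epoch $-T$, where $T$ is a large constant. Put $\ell_0=\ell e^{-2T}$. Let $\xi\ell_0N$ be the larger of the total width and the total height of the active boxes at that epoch.

The dimensions of a free droplet form a two-type branching process started from the pair $(1,1)$. Give each seed (with $t=0$), and each nucleus born at time $t$, an independent such process. Start it from $2b(t)$ pairs, and add two further pairs whenever the margin increases. By subadditivity we may couple so that the width of each active box is at most the total number of first-type individuals belonging to its seeds and nuclei. The same holds for heights and the second type.

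By Lemma~\ref{lem:yule}$(iii)$, for fixed $\theta<2$, the number $\hat W$ of individuals of a given type in one such process at epoch $-T$ satisfies
\[\log\E e^{\theta\hat W/\ell_0}\le2C\Big(b(t)e^{-2t}+\sum_{j\le\ell}\frac1{jN^3}\Big)=O(e^{-2t}+N^{-2}).\]
Cut $Q$ into $O(N)$ square blocks of area $k=\ell^2N$. The corresponding exponential moment, for the total over the nuclei of one block or for one seed, is then at most a constant $C_\theta$ that does not depend on $T$.

In particular there is a constant $\Xi$, independent of $T$, with $\P(\xi>\Xi)\le e^{-I_B(s)N}$. If $\xi\le\Xi$, then the $o(N)$ active boxes meet at most $(\Xi^2e^{-4T}+o(1))N$ blocks. Fix $\delta>0$, choose $\theta$ close to $2$, and then choose $T$ large. A union bound over the sets of that many blocks gives
\[\P(x\le\xi\le\Xi)\le\exp(-(2x-\delta)N)\qquad(0\le x\le\Xi).\]

Boxes of the sea that have not met an active box have had no influence on the active boxes. So, given the history of the active boxes up to epoch $-T$, they form a Poisson process with at most the original intensity. From this epoch on, raise the margin to its final value. On the event $x\le\xi\le x+\delta$, apply Proposition~\ref{prop:explore} with $u_*=-T$, $x_*=(x+2\delta)e^{-2T}$ and a small $\gamma\le\delta e^{-2T}$.

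The routes that appear there are admissible, and their costs exceed their actions by at most $2x+6\delta$. Hence this range of $\xi$ contributes at most $\exp(-(I_B(s)-7\delta-o(1))N)$. There are boundedly many ranges, and $\delta$ is arbitrary.
\end{proof}

We can now check that $0<I(s)<\infty$ in the discrete and continuous cases. Positivity follows by comparing Lemma~\ref{lem:route} with Lemma~\ref{lem:small}. Finiteness follows by comparing Proposition~\ref{prop:local} with~\eqref{eq:start}, because a spanned square lies in a single box and the integral in~\eqref{eq:start} is bounded as $x\to\infty$.

\begin{cor}\label{cor:lower}
In each of the three cases, fix $s'<s$ and $J<I(s)$, and run the box process in a square of at most $\ell^2e^{JN}$ sites. There is a constant $B$ such that, with high probability, at epoch $s'$ all boxes have $\phi<B\ell N$ and none contains the origin.
\end{cor}

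\begin{proof}
Choose $B$ with $I_B(s)>J$. The first box with $\phi\ge B\ell N$ lies well inside one of $O(e^{JN})$ fixed squares of side $O(\ell N)$, and the nuclei of that square generate a box at least as large. So Proposition~\ref{prop:local} gives the first claim. Lemma~\ref{lem:small} then gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$ and $(b)$]
In the discrete case, we first show that $I(cs)\le I(s)/c$ for $c\ge1$. Since $W_t$ is increasing, the quantities $y\int_0^u\P(W_t+1\ge j)\,dt$ do not decrease when $(u,y)$ is replaced by $(cu,y/c)$. By Lemma~\ref{lem:psi} and the monotonicity of $G$, we get $h(cu,y/c,\theta)\ge h(u,y,\theta)/c$ for $\theta\ge0$. Hence
\[L(cu,y/c,\beta/c^2)\le L(u,y,\beta)/c^2.\]
So the route $c^{-1}(x(u/c),y(u/c))$ has at most $1/c$ times the action of $(x(u),y(u))$, as required.

Let $\kappa>0$. It follows that $s_\kappa=\kappa\Lambda(\kappa)$ is positive and finite, that $\kappa I(s)<2$ for $s>s_\kappa$, and that $\kappa I(s)>2$ for $s<s_\kappa$. Here $N=k\sim\kappa\log n$, so Proposition~\ref{prop:upperab} gives $\tau\le(s_\kappa+o(1))n/k$. By Lemma~\ref{lem:speed} only $n^2$ sites matter, so Corollary~\ref{cor:lower} gives the matching lower bound. This proves $(a)$.

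For $(b)$, fix $\delta>0$ and choose $\sigma$ so that $\mu N=(1\pm\delta)\log(n^2/k^3)$. That is,
\[\sigma=\frac14\log\frac{\mu k}{(1\pm\delta)\log(n^2/k^3)}.\]
Then $\sigma\to\infty$ and $N=\Theta(\log n)$. With the minus sign, Proposition~\ref{prop:upperab} with $s=0$ gives $\tau\le(\sigma+\delta+o(1))n/k$, since $\ell\le\sqrt k$. With the plus sign, Lemma~\ref{lem:speed} lets us restrict to $O((\sigma n/k)^2)=\ell^2(n^2/k^3)^{1+o(1)}$ sites, and Corollary~\ref{cor:lower} gives $\tau\ge(\sigma-\delta)n/k$. Now let $\delta\to0$.
\end{proof}

\section{The lower bound at terminal velocity}\label{sec:lowertv}

We compare the process with a static box process, through a sharpened form of the generous rectangles process of~\cite{BGMRS}. The extra difficulty is that a nucleus should not move at full speed until it has reached age about $t_0$.

\begin{prop}\label{prop:lowerc}
If $k=\Omega(\sqrt n(\log n)^2)$ and $k\ll n$, then $\tau\ge(1-o(1))(t_0+t_1)$ with high probability.
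\end{prop}

\begin{proof}
Fix $\delta>0$ and then a large $r$, and use the cells of side $a$ from~\eqref{eq:scales}. Put
\[t=(1-\delta)(t_0+t_1),\qquad v'=v/(1-\delta),\qquad1/N=(1-\delta)a^2t_1/n.\]
By Lemma~\ref{lem:speed} we may restrict to $S(25t)$, which meets $O(1/\eps)$ cells.

Consider the nuclei born by time $t$, and call one crowded if there is another within $3K^2$ cells. The \emph{waking time} $\omega_x$ of a nucleus $x$ is $0$ if it is crowded, and is otherwise its birth time plus $(1-\delta)t_0$. Let $Q_x=x+S(v'(t-\omega_x)_+)$. Assign to $x$ the square of side $2\lceil v'(t-\omega_x)_+/a\rceil+3$ cells centred on its own cell; this contains $Q_x+S(a)$.

After adding boxes of width $3$ to make $\nu_r$ independent of $n$, we have the initial state of a static box process on the lattice of cells. Call its final boxes \emph{clusters}. By Lemma~\ref{lem:static} and~\eqref{eq:scales}, Corollary~\ref{cor:lower} applies if $r$ is large. So with high probability the origin is in no cluster, and all clusters have sides $O(N)$. By a Poisson tail bound, with high probability each of them then contains at most $N^2$ nuclei. It suffices to show that the clusters contain the infected set at time $t$.

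Let $b=\lfloor a/N^3\rfloor\ge n^{1/4-o(1)}$, and divide time into $\lceil t/\Delta\rceil$ steps of length $\Delta=b/v'$. With high probability, by union bounds over polynomially many choices, the following two statements hold. In each step, the growth process started from any rectangle advances by at most $b$, by Lemma~\ref{lem:notfast}. The growth process started from any nucleus $x$ stays in $x+S(b)$ up to age $(1-\delta)t_0$, by Lemma~\ref{lem:yule}$(i)$ and the bound $\eps^{-(1-\delta)/2}\le n^{(1-\delta)/4}$.

Initially all nuclei, born or not, are \emph{dormant}, and there are no rectangles. In each step do the following.
\begin{enumerate}
\item \emph{Wake} each dormant nucleus $x$ whose waking time precedes the end of the step, replacing it by the rectangle $x+S(b)$.
\item If two rectangles are within distance $5b$, replace them by their hull. If a dormant nucleus $x$ is within distance $5b$ of a rectangle, remove it, and replace the rectangle by its hull with $x+S(b)$. Repeat while possible.
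\item Enlarge each rectangle by $b$ in all four directions.
\end{enumerate}
After (2), the rectangles and dormant nuclei are too far apart to interact during the step. So at the end of each step, the infected set is contained in the union of the rectangles and the growth processes of the dormant nuclei. The latter lie in clusters.

For a rectangle $R$, let $R^*$ be the result of applying all the remaining enlargements to it. We claim that if $R$ was made from $i$ nuclei, then its woken nuclei belong to a single cluster, $i\le N^2$, and
\[R^*\subset\operatorname{hull}\{Q_x:x\text{ a woken nucleus of }R\}+S(6bi).\]
This holds on waking, when $R^*\subset Q_x+S(3b)$. Taking in a dormant nucleus moves each side by at most $6b$, and hulls commute with enlargement. So (2) preserves the inclusion, at first with $i\le2N^2$. Since $bN^2=o(a)$, the clusters of two merging rectangles intersect, and hence coincide. The new rectangle, and so all of its nuclei, lie in this cluster, which gives $i\le N^2$. This proves the claim, and shows that every rectangle lies in a cluster.
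\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
Passing to a subsequence, we may assume that $k/(\sqrt n(\log n)^2)$ has a limit in $[0,\infty]$. If the limit is $0$, then $t_1$ is of smaller order than the first term in $(c)$, and~\eqref{eq:old} applies. Otherwise $\tau=(1+o(1))(t_0+t_1)$, by Propositions~\ref{prop:upperc} and~\ref{prop:lowerc}. If the limit is finite then $\log(k/\log n)\sim\log(n/k)$. If it is infinite, then both $t_0$ and the first term in $(c)$ are $o(t_1)$.
\end{proof}

\section{The first-passage regime}\label{sec:fpp}

Let $\eps\to\kappa\in(0,1]$, and define $\HH(p)=|p|\,w_\kappa(p/|p|)$, with $\HH(0)=0$. Two half-planes with nearby normals differ by only a small shift within the region allowed by Lemma~\ref{lem:speed}. Hence $w_\kappa$ and $\HH$ are continuous. For $\eps\le\eps'$, monotonicity and a change of time give $w_\eps\le w_{\eps'}\le(\eps'/\eps)w_\eps$. Hence $w_\eps\to w_\kappa$.

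Let $\Pi$ be a Poisson process of unit intensity on $\R^2\times(0,\infty)$, and put
\[\rho(x)=\min\{t+|x-y|:(y,t)\in\Pi\}.\]
Almost surely $\rho$ is positive, and $\rho(x)=o(|x|)$ at infinity. Call a Lipschitz function $U\colon\R^2\to[0,\infty)$ a \emph{solution} if the following hold for all smooth $\varphi$.
\begin{enumerate}
\item[$(i)$] $U(x)\le t$ for all $(x,t)\in\Pi$.
\item[$(ii)$] $\HH(\nabla\varphi(x))\le1$ at every local maximum $x$ of $U-\varphi$.
\item[$(iii)$] $\HH(\nabla\varphi(x))\ge1$ at every local minimum $x$ of $U-\varphi$ with $(x,U(x))\notin\Pi$.
\end{enumerate}
Thus $\HH(\nabla U)=1$ in the viscosity sense, away from the nuclei. The next proposition implies part $(d)$. Its proof follows the scheme of Barles and Souganidis~\cite{BS}.

\begin{prop}\label{prop:fpp}
Almost surely there is a unique solution $U$. The law of $U(0)$ is non-degenerate, and $\tau/n^{1/3}\to U(0)$ in distribution.
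\end{prop}

\begin{proof}
For uniqueness, let $U$ and $V$ be solutions, and suppose that $\theta U-V$ takes a value $2c>0$ for some $0<\theta<1$. By $(i)$ we have $U=O(\rho)$. So for small $\alpha,\eta>0$ the function
\[\theta U(x)-V(y)-|x-y|^2/\eta-\alpha\sqrt{1+|y|^2}\]
attains a maximum greater than $c$, at a point with $|x-y|=O(\eta)$. If $(y,V(y))\in\Pi$ then $U(y)\le V(y)$, and the maximum is $O(\eta)$, which is impossible for small $\eta$. So $(ii)$ and $(iii)$ apply. For the bounded vector $p=2(x-y)/\eta$, they give $\HH(p)\le\theta$ and $\HH(p+O(\alpha))\ge1$. This is a contradiction for small $\alpha$. Hence $U\le V$, and by symmetry $U=V$.

Now scale space and time by $n^{1/3}$. The nuclei can then be obtained from the same process $\Pi$ for all $n$. Let $U_n(x)$ be the rescaled infection time of the site $\lfloor n^{1/3}x\rfloor$. For any fixed choice of the parameters, each of the following holds with high probability.
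\begin{enumerate}
\item $U_n(y)\le U_n(x)+3|x-y|/\kappa+\delta$ for all $x,y$ in a given bounded set. (Follow slow rings along a shortest path, and take a union bound over pairs of sites.)
\item The growth process, started at a given time from a half-plane with outer normal $e$, reaches a given point at distance $d$ after a time within $\delta$ of $d/w_\kappa(e)$ (Lemma~\ref{lem:half}).
\item In a given time interval of length $d$, a given point is not influenced from distance more than $40d$ (Lemma~\ref{lem:speed}).
\end{enumerate}
Any subsequence has a further subsequence along which, almost surely, each such statement with rational parameters holds eventually. By (1) and the Arzel\`a--Ascoli theorem, $(U_n)$ is then precompact for locally uniform convergence. Any limit point $U$ is Lipschitz and satisfies $(i)$. By (1) and (3), it also satisfies $c\rho\le U\le C\rho$ for some constants $c,C>0$.

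Let $U-\varphi$ have a local maximum at $x_0$. Put $t=U(x_0)$ and $p=\nabla\varphi(x_0)$, and suppose that $\HH(p)>1$. Within distance $100d$ of $x_0$ we have $U(x)\le t+p\cdot(x-x_0)+o(d)$ as $d\to0$. So, in this region and for large $n$, the infected set at time $t-d$ contains a half-plane with outer normal $p/|p|$ at distance $d/|p|+o(d)$ from $x_0$. By (2) and (3),
\[U(x_0)\le t-d+d/\HH(p)+o(d)<t,\]
which is absurd. Here we have moved the point, the time and the half-plane by $o(d)$ to make the parameters rational. This proves $(ii)$.

At a local minimum with $(x_0,t)\notin\Pi$, no nucleus appears in this region during $[t-2d,t+2d]$ if $d$ is small. The infected set there at time $t-d$ is now contained in such a half-plane, or is empty if $p=0$. If $\HH(p)<1$, then (2) and (3) give $U(x_0)>t$, which is again absurd. This proves $(iii)$.

So every limit point is the unique solution, and $U_n(0)\to U(0)$ in probability. The law of $U(0)$ is non-degenerate because $c\rho(0)\le U(0)\le C\rho(0)$, and $\rho(0)$ has support $[0,\infty)$.
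\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open problems}

In the static case, convexity shows that the cheapest critical droplet stays square. We do not know whether this remains true when the sea changes with time. If it does, then $\Lambda$ and $\mu$ are given by one-dimensional variational problems.

\begin{prob}
In Definition~\ref{def:I}, is $I(s)$ unchanged if only routes with $x=y$ are allowed?
\end{prob}

The upper bound in part $(b)$ uses the hypothesis $k\ll\sqrt{n/\log n}$ to make two-neighbour infections effectively instantaneous. Beyond that point a critical droplet is large enough to have reached its terminal velocity, and we expect the second term to change.

\begin{prob}
Determine $\tau$ up to an additive error $o(n/k)$ when $k$ lies between $\sqrt{n/\log n}$ and $\sqrt n(\log n)^2$.
\end{prob}

\end{document}
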